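# The Outcome Separating Conjunction Is Unique: Local Reasoning with Probability and Adaptive Adversaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Probabilistic separation logics use the separating conjunction to express independence. But allocators and schedulers see the whole state, and they can correlate a program with its frame. Existing logics respond by restricting the frame, the postcondition, or the adversary. We determine what is possible without these restrictions. On closed convex assertions about finitely many outcomes, *exactly one* associative, commutative, and unital conjunction validates the frame rule and makes two fair coins independent. It says that the marginals satisfy the two assertions, that observables with exactly known expectations are uncorrelated, and nothing else. In particular, it lets a fair coin be perfectly correlated with a coin whose bias is known to within any $\delta>0$.

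We then prove frame and parallel composition rules for this conjunction in a pointer language, with no requirement that probabilities be precise. Products of upper bounds, which the uniqueness theorem rules out, can be recovered by moving to partial correctness.

## 1 Introduction

The frame rule allows a specification to be proved on a small footprint and reused in any larger one [Yang and O'Hearn 2002]. In probabilistic separation logics it does more, since it also shows that a program's random choices are independent of the frame [Barthe et al. 2020; Li et al. 2023].

Pointer programs, however, are not purely probabilistic. In Outcome Separation Logic (OSL) [Zilberstein et al. 2024], a triple must hold for every allocator, and an allocator may inspect the entire state. The scheduler of a concurrent program has the same power. We call either one an *adaptive adversary*. Outcome logics have dealt with such adversaries in three ways.

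**Restricting the frame.** The conjunction of OSL is asymmetric. Its frames describe heaps and carry no probabilities. Zilberstein et al. [2024, §4.1] sketch a symmetric alternative and point to its potential use in concurrency, but do not develop it.

**Restricting the postcondition.** Probabilistic Concurrent Outcome Logic (pcOL) [Zilberstein et al. 2026] has a symmetric conjunction that expresses independence. Its parallel rule requires *precise* postconditions, which fix exactly the probability of each event they measure.

**Restricting the adversary.** Chen et al. [2026] obtain a stronger frame rule by hiding random choices from the adversary.

Precision is a serious restriction, because many specifications only give bounds. It also looks avoidable. Independence degrades gracefully in actual executions, where almost fair coins in disjoint threads are almost independent. One would therefore expect some better conjunction to support an unrestricted frame rule and to express this fact. We show that none does, by finding all of the candidates. Our contributions are the following.

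**A uniqueness theorem.** We model assertions as closed convex sets of distributions. The commutative monoid laws, the frame rule, and the independence of two fair coins then determine the separating conjunction completely (Theorem 4.7). It follows that no conjunction with the monoid laws and the frame rule can express approximate independence or multiply probability bounds (Corollary 4.8).

**Rules for imprecise specifications.** The unique conjunction supports framing and parallel composition for programs with loops, allocation, and adversarial scheduling (Theorem 5.1). It uses exactly known *expectations*, so it proves concentration bounds even when no nontrivial event has a known probability. A second conjunction, for partial correctness, multiplies upper bounds (Theorem 5.2).

Section 2 illustrates the main idea, and Section 3 sets up the model. We prove uniqueness in Section 4 and turn to pointer programs in Section 5. Section 6 gives two case studies, and Sections 7 and 8 discuss related work and conclude. Proofs omitted from the main text appear in the appendix.

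## 2 Independence against an Adaptive Adversary

### 2.1 Two Candidate Conjunctions

Suppose that the frame holds a fair coin $x\in\{\pm1\}$, and consider the program
$$p := \mathsf{alloc}();\ y\leftarrow[p].$$
An OSL allocator chooses the initial contents of the new cell, so it can arrange that $y=x$. A conjunction that asserts full independence therefore makes the frame rule unsound. At the other extreme, a conjunction that constrains only the two marginals is sound, but it cannot show that two fair coins are independent.

Actual programs lie between these extremes. Let $\mathsf{Fair}$ say that a sign has mean $0$, and let $\mathsf{Near}_\delta$ say that its mean lies in $[-\delta,\delta]$. If two disjoint threads produce $x$ satisfying $\mathsf{Fair}$ and $y$ satisfying $\mathsf{Near}_\delta$, then $|\mathbb E[xy]|\le\delta$ under every scheduler. (This follows from the results of Section 5.) We would like a conjunction $\circledast$ for which $\mathsf{Fair}\circledast\mathsf{Near}_\delta$ implies some bound of this kind.

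### 2.2 Regrouping Amplifies Correlation

The obstacle is associativity. Let $H$ assert that each of two signs $a_0,a_1$ is fair, without constraining their joint law. For two such pairs $a$ and $b$, consider the expression of Clauser et al. [1969]:
$$\chi(a,b)=\tfrac12\,(a_0b_0+a_0b_1+a_1b_0-a_1b_1).$$
Exactly one of $b_0+b_1$ and $b_0-b_1$ is nonzero, so $\chi$ is a sign. If $\circledast$ makes fair coins independent, then all four terms have mean zero under $H\circledast H$. The logic thus proves that $\chi$ is a fair coin.

Now let $\delta\le\frac12$, draw $a$ and $b$ uniformly, and put $y=\chi z$, where $z$ is an independent sign with mean $2\delta$. Given one sign from each pair, $\chi$ has mean $\pm\frac12$, and so $y$ has mean $\pm\delta$. We will see that the frame rule must therefore admit this distribution in
$$H\circledast(H\circledast\mathsf{Near}_\delta).$$
We regroup this as $(H\circledast H)\circledast\mathsf{Near}_\delta$ and compute $\chi$ on the left. The result is a distribution in $\mathsf{Fair}\circledast\mathsf{Near}_\delta$ with correlation $2\delta$, twice what programs can achieve. Using a product of many copies of $\chi$ raises the correlation to $1$.

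## 3 Semantics of Assertions and Steps

### 3.1 Convex Preliminaries

Outcome sets $X,Y,\dots$ are finite and nonempty, and $\mathcal D(X)\subseteq\mathbb R^X$ is the set of distributions on $X$. An *observable* is a function $g\colon X\to\mathbb R$. We write $\mu[g]=\sum_x\mu(x)g(x)$ and $(g\otimes h)(x,y)=g(x)h(y)$. The marginals of $\mu\in\mathbb R^{X\times Y}$ are $\mu_X$ and $\mu_Y$, and $\delta_x$ is the point mass at $x$.

**Definition 3.1 (Assertion).** An *assertion* on $X$ is a nonempty closed convex set $S\subseteq\mathcal D(X)$. The only assertion on a one-point set is written $\mathbf 1$.

Convexity reflects the adversary's ability to randomize, as in Demonic Outcome Logic [Zilberstein et al. 2025].

**Definition 3.2 (Exact Observable).** An observable $g$ is *exact* for $S$ if $s[g]$ has the same value for all $s\in S$. We call this value $S[g]$, and write $\mathrm{Ex}(S)$ for the vector space of exact observables.

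Constants are always exact. The annihilator of $\mathrm{Ex}(S)$ is $\mathrm{Dir}(S)=\operatorname{span}\{s-s' : s,s'\in S\}$, and the affine hull of $S$ is
$$\operatorname{aff}S=\{\mu\in\mathbb R^X : \mu[g]=S[g]\text{ for all }g\in\mathrm{Ex}(S)\}.$$
The interior of $S$ within $\operatorname{aff}S$ is written $\operatorname{ri}S$. It is nonempty, and it contains $(1-\epsilon)s+\epsilon s_0$ whenever $s\in S$, $s_0\in\operatorname{ri}S$, and $0<\epsilon\le1$ [Rockafellar 1970, Theorems 6.1 and 6.2].

The *support* of $S$ consists of the outcomes that have positive probability under some $s\in S$. If $S$ has full support, then every point of $\operatorname{ri}S$ is strictly positive.

### 3.2 Steps and Triples

Uniqueness requires only very simple programs.

**Definition 3.3 (Step).** A *step* $c$ from $X$ to $X'$ assigns to each $x\in X$ a nonempty finite set of options $c(x)\subseteq\mathcal D(X')$. To run $c$ on $\mu\in\mathcal D(X\times Y)$, the adversary picks a convex combination $k_{x,y}$ of $c(x)$ for each pair $(x,y)$. The result is
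$$\mu'(x',y)=\sum_x\mu(x,y)\,k_{x,y}(x').$$
We write $\vDash\langle G\rangle\,c\,\langle G'\rangle$ if every run that starts in $G$ ends in $G'$. Taking $Y$ to be a point gives triples between assertions on $X$ and $X'$.

A step never touches the frame $y$, although the adversary can see it. Steps correspond to loop-free sequential programs. In the probabilistic instance of OSL, the adversary's choice can be read from a fresh cell, as in Section 2.1.

## 4 The Separating Conjunction

A *separating conjunction* is an operation that takes assertions $S$ on $X$ and $T$ on $Y$ to an assertion $S\circledast T$ on $X\times Y$, and obeys the five laws below. Equalities are read along the canonical bijections between products.

- **Unit.** $\mathbf 1\circledast T=T$.
- **Comm.** $S\circledast T=T\circledast S$.
- **Assoc.** $(S\circledast T)\circledast R=S\circledast(T\circledast R)$.
- **Frame.** If $\vDash\langle S\rangle\,c\,\langle S'\rangle$, then $\vDash\langle S\circledast T\rangle\,c\,\langle S'\circledast T\rangle$.
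- **Coins.** $\mathsf{Fair}\circledast\mathsf{Fair}$ contains only the uniform distribution on $\{\pm1\}^2$.

By Comm, Frame applies to either operand. Applying it to the identity step shows that $\circledast$ is monotone. Our candidate is the *exact conjunction*:
$$S\boxtimes T=\left\{\mu\in\mathcal D(X\times Y)\ \middle|\ \begin{array}{l}\mu_X\in S,\quad\mu_Y\in T,\quad\text{and}\\ \mu[g\otimes h]=S[g]\,T[h]\ \text{ for all } g\in\mathrm{Ex}(S),\ h\in\mathrm{Ex}(T)\end{array}\right\}.$$

### 4.1 Existence

The first two lemmas hold for any operation $\circledast$ that satisfies Unit, Comm, Frame, and Coins. An exact observable can be turned into a fair coin, which gives an upper bound on $\circledast$.

**Lemma 4.1.** $S\circledast T\subseteq S\boxtimes T$.

The adversary can also move freely enough that no unexpected exact observables arise.

**Lemma 4.2.** *If $s\in S$ and $t\in T$, then $s\otimes t\in S\circledast T$. If $S$ and $T$ have full support, then $\mathrm{Ex}(S\circledast T)=\mathrm{Ex}(S)\otimes\mathrm{Ex}(T)$.*

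Applied to $\boxtimes$ itself, this identity yields associativity.

**Lemma 4.3.** *The operation $\boxtimes$ is a separating conjunction.*

### 4.2 Uniqueness

Fix any separating conjunction $\circledast$. We show that it admits every distribution in $S\boxtimes T$, in three stages.

**Pairs of Signs.** Let $B=\{\pm1\}^2$, and let $H$ be the assertion on $B$ that both signs have mean zero. Write $H^k$ for the $k$-fold conjunction of $H$. A *cell* of $B^k$ is an event that fixes the value of one of the two signs in each of the $k$ pairs.

**Lemma 4.4 (Cells).** *Suppose that $\nu\in\mathcal D(B^k\times Y)$ gives every cell probability $2^{-k}$, and that the law of $y$ given any cell lies in $T$. Then $\nu\in H^k\circledast T$.*

**Amplification.** A long product of copies of $\chi$ is exactly fair under $H^k$, yet under the uniform distribution it is almost independent of every cell. This extends the argument of Section 2.2 to all assertions $T$.

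**Lemma 4.5 (Amplification).** *Let $u$ be uniform on $W=\{\pm1\}^N$. Suppose that $\mu\in\mathcal D(W\times Y)$ has $\mu_W=u$ and $\mu_Y\in T$, and that $\mu(\cdot\mid w)\in\operatorname{aff}T$ for all $w$. Then $\mu\in\{u\}\circledast T$.*

So the equations of $T$ survive conditioning on $w$, while its inequalities constrain only the average.

**Replacement.** We next use $w$ as a secret address. A sample with the desired correlation is hidden at that address in a long tuple, where it barely affects any one coordinate. After regrouping, it can be read back.

**Lemma 4.6 (Replacement).** *Let $S$ and $T$ have full support, and let $\nu,\nu'\in\mathcal D(X\times Y)$ have the same marginals $s\in\operatorname{ri}S$ and $t\in\operatorname{ri}T$. Suppose that*
$$\nu'[g\otimes f]=\nu[g\otimes f]\qquad\text{for all } g\in\mathrm{Ex}(S)\text{ and all } f\colon Y\to\mathbb R.$$
*If $\nu\in S\circledast T$, then $\nu'\in S\circledast T$.*

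These lemmas give our main result.

**Theorem 4.7 (Uniqueness).** *The exact conjunction $\boxtimes$ is the only separating conjunction.*

The proof, in Appendix B.4, starts from a product distribution and alternates Lemma 4.6 with its mirror image. The distributions reached in this way are dense in $S\boxtimes T$.

### 4.3 Consequences

The *upper product rule* concludes $\Pr[A\times A']\le pq$ for $S\circledast T$ from $\Pr[A]\le p$ for $S$ and $\Pr[A']\le q$ for $T$. The *lower product rule* reverses all three inequalities.

**Corollary 4.8 (Collapse).** *Let $\circledast$ satisfy Unit, Comm, Assoc, and Frame.*

1. *If Coins holds and $T$ has nonempty interior in $\mathcal D(Y)$, then $S\circledast T$ contains every distribution whose marginals lie in $S$ and $T$.*
2. *The maximum of $|\mathbb E[xy]|$ over $\mathsf{Near}_\delta\circledast\mathsf{Near}_\delta$ does not tend to zero with $\delta$.*
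3. *Neither product rule is valid for $\circledast$.*

*Proof.* In (1), only constants are exact for $T$, so Theorem 4.7 gives the claim.

If the maximum in (2) tended to zero, then monotonicity would give $\mathbb E[xy]=0$ on $\mathsf{Fair}\circledast\mathsf{Fair}$. Both marginals are fair by Unit and Frame, so Coins would hold. By (1), the maximum would then be $1$ for every $\delta>0$.

Either product rule also implies Coins. By (1), two signs that each satisfy $\Pr[+1]\le\frac12$ may then be fair and equal, which violates the upper rule. Two signs that each satisfy $\Pr[+1]\ge\frac12$ may be fair and opposite, which violates the lower rule. ∎

*Remark 1 (Probability Spaces).* Suppose that $S$ and $T$ each assign positive probabilities to the blocks of a partition and say nothing else. Their exact observables are the functions that are constant on blocks, so $S\boxtimes T$ says that the two partitions are independent. The independent product of probability spaces [Li et al. 2023] is therefore forced by the laws.

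*Remark 2 (Role of the Laws).* Uniqueness fails if we omit Coins, Frame, or Assoc. Without Coins, we may constrain only the marginals. Without Frame, we may take the convex hull of the products $s\otimes t$. Without Assoc, we may take all $\mu$ such that, for all $g,h\ge0$,
$$\min_{s\in S}s[g]\cdot\min_{t\in T}t[h]\ \le\ \mu[g\otimes h]\ \le\ \max_{s\in S}s[g]\cdot\max_{t\in T}t[h].$$
Frame holds for this last operation because an observable $g'$ after a step pulls back to $\min_{k\in c(x)}k[g']$ and $\max_{k\in c(x)}k[g']$ before it. The operation validates both product rules.

## 5 Concurrent Pointer Programs

We now use $\boxtimes$ in a language with loops, allocation, and threads that own disjoint memory.
$$\begin{aligned}
C::={}&\mathsf{skip}\mid a\mid C_1;C_2\mid C_1+_pC_2\mid C_1\mathbin{\&}C_2\mid C_1\parallel C_2\\
&\mid\mathsf{if}\ e\ \mathsf{then}\ C_1\ \mathsf{else}\ C_2\mid\mathsf{while}\ e\ \mathsf{do}\ C\\
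a::={}&x:=e\mid x:=\mathsf{alloc}()\mid\mathsf{free}(e)\mid[e_1]\leftarrow e_2\mid x\leftarrow[e]
\end{aligned}$$
A state $\sigma$ is a finite partial map from variables and addresses to a countable set of values. There are infinitely many addresses. An action or guard *faults* if it accesses a variable or address outside the state. Allocation adds a fresh address, and $\mathsf{free}$ removes one. The choice $+_p$ is random and the choice $\&$ is adversarial.

We use the usual interleaving semantics, identifying $\mathsf{skip}\parallel\mathsf{skip}$ with $\mathsf{skip}$. At each unfinished configuration $(C,\sigma)$, the adversary picks a *move*. A move selects an unfinished thread and, where needed, a branch of $\&$ or a fresh address with its initial value. The adversary may use the entire history and private randomness.

**Assertions.** Let $(P_x)_{x\in X}$ be nonempty, pairwise disjoint sets of states. As for resource invariants in concurrent separation logic [O'Hearn 2004], we require unique footprints: every state has at most one substate in $\bigcup_xP_x$. This condition concerns ownership and says nothing about probabilities.

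A distribution $\mu$ of states satisfies $\bigoplus_{x\sim S}P_x$ if it is concentrated on $\bigcup_xP_x$ and $(\mu(P_x))_{x\in X}\in S$. Whenever every $P_x*Q_y$ is nonempty, we define
$$\Big(\bigoplus_{x\sim S}P_x\Big)\circledast\Big(\bigoplus_{y\sim T}Q_y\Big)=\bigoplus_{(x,y)\sim S\boxtimes T}P_x*Q_y .$$
The sets $P_x*Q_y$ are again pairwise disjoint and have unique footprints.

### 5.1 The Frame and Parallel Rules

A triple $\langle\varphi\rangle\,C\,\langle\psi\rangle$ is valid if, from every distribution satisfying $\varphi$ and under every adversary, $C$ almost surely terminates without faulting and the final distribution satisfies $\psi$.

**Theorem 5.1 (Soundness).** *The following rules preserve validity whenever the conjunctions in their conclusions are defined.*
$$\frac{\langle\varphi\rangle\,C\,\langle\psi\rangle}{\langle\varphi\circledast\vartheta\rangle\,C\,\langle\psi\circledast\vartheta\rangle}\ \text{Frame}\qquad\quad\frac{\langle\varphi_1\rangle\,C_1\,\langle\psi_1\rangle\qquad\langle\varphi_2\rangle\,C_2\,\langle\psi_2\rangle}{\langle\varphi_1\circledast\varphi_2\rangle\,C_1\parallel C_2\,\langle\psi_1\circledast\psi_2\rangle}\ \text{Par}$$

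The proof is in Appendix C.1. If an observable is exact for a postcondition, then no adversary can influence its expectation from any reachable configuration. The product of two such expectations is a martingale under every interleaving.

### 5.2 Partial Correctness

A *bound* on $X$ is a nonempty, closed, convex, and downward closed set $E$ of subdistributions. For $g\ge0$, let $\|g\|_E=\max_{e\in E}e[g]$, and define
$$E\boxdot F=\{\mu\ge0 : \mu[g\otimes h]\le\|g\|_E\,\|h\|_F\ \text{ for all } g,h\ge0\}.$$
This is the *par* of probabilistic coherence spaces [Girard 2004; Danos and Ehrhard 2011]. We form heap assertions as before, using bounds and $\boxdot$. A partial triple forbids faults and requires the subdistribution of final states to satisfy the postcondition.

**Theorem 5.2 (Partial Soundness).** *The operation $\boxdot$ is associative, commutative, and unital, and it validates the upper product rule. Frame and Par are sound for partial triples whenever the conjunctions are defined.*

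The argument of Section 2.2 fails here because bounds do not record total mass. For two pairs of fair signs, they say only that each cell has probability at most $\frac14$. This allows mass $\frac23$ to be spread uniformly over the event $\chi=1$, so $\chi$ is no longer provably fair.

## 6 Case Studies

### 6.1 Unbiased Errors with Unknown Distributions

Each of $n$ threads stores a rounding error in a fresh cell. The adversary decides whether rounding takes place.
$$p_i:=\mathsf{alloc}();\ k_i\leftarrow[p_i];\ \mathsf{if}\ k_i=0\ \mathsf{then}\ \mathsf{skip}\ \mathsf{else}\ \big([p_i]\leftarrow1\ +_{1/2}\ [p_i]\leftarrow-1\big)$$
Leaving ownership of variables implicit, thread $i$ has the postcondition $\bigoplus_{z_i\sim S}\,p_i\mapsto z_i$. Here $S$ consists of all distributions on $\{-1,0,1\}$ with mean zero. No nontrivial event has a known probability, so this postcondition is not precise.

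Par applies nonetheless. The observable $\cosh\theta+z\sinh\theta$ is exact for $S$ and dominates $e^{\theta z}$. The combined postcondition therefore implies
$$\mathbb E\big[e^{\theta(z_1+\dots+z_n)}\big]\le(\cosh\theta)^n\le e^{n\theta^2/2}.$$
Markov's inequality now gives the familiar bound $\Pr[z_1+\dots+z_n\ge r]\le e^{-r^2/2n}$ for $r\ge0$, under every allocator and scheduler.

### 6.2 Unreliable Replicas

The consensus example of Zilberstein et al. [2024] uses broadcasts that fail with probability exactly $1\%$. Suppose instead that each of $n$ replicas fails with probability *at most* $1\%$, and records its failure in a flag.

By Corollary 4.8, the conjunction of these specifications allows all replicas to fail together with probability $1\%$. No separating conjunction in the sense of Section 4 can do better. With partial triples, Theorem 5.2 bounds the same probability by $100^{-n}$.

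## 7 Related Work

**Outcome Logics.** Our adversary comes from the allocators of OSL, and our convex assertions follow Demonic Outcome Logic [Zilberstein et al. 2025]. The closest work is pcOL [Zilberstein et al. 2026], which identified precision as a sufficient condition for independence under scheduling. Theorem 5.1 extends that idea from events to observables, although pcOL also handles shared memory, which we do not. The model of pcOL uses probability spaces rather than sets of distributions, so Theorem 4.7 is not a statement about that model. It shows that no redesign over convex sets obtains independence for inexact quantities while keeping the five laws.

**Other Separation Logics.** Hyper Separation Logic [Gospodinov et al. 2026] has a symmetric conjunction on sets of states, without probabilities. Amaryllis [Lohse et al. 2026] combines independence and conditioning with dynamic allocation. Quantitative Separation Logic [Batz et al. 2019] and its concurrent version [Fesefeldt et al. 2022] multiply expectations across disjoint heaps and obtain lower bounds. Each of these works constructs a conjunction, whereas we ask which conjunctions can exist.

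**Imprecise Probability.** Convex sets of distributions have several competing notions of independence [Couso et al. 1999]. De Cooman et al. [2011] study their associativity, along with factorization properties like those in Remark 2. De Bock and de Cooman [2021] show that a certain decision-theoretic notion of independence forces precision. Liell-Cock and Staton [2025] address the noncommutativity of the convex powerset monad by naming adversarial choices. Our characterization rests on a different requirement, stability under an adversary that sees both components.

**Linear Logic and Bell Inequalities.** For assertions of full support that are given by equations alone, $\boxtimes$ agrees with the par of the classical causal category of Kissinger and Uijlen [2019]. The proof of Theorem 5.2 is a classical form of Kitaev's product bound for coin flipping [Ambainis et al. 2004]. Gallego et al. [2012] showed that grouping parties can create unexpected correlations in Bell scenarios, which resembles the phenomenon in Section 2.2. Hiding a sample at a random position, as in Lemma 4.6, is familiar from the convex-split lemma [Anshu et al. 2017].

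## 8 Conclusion

Against an adaptive adversary, the laws of separation logic leave no freedom in the choice of a conjunction on convex outcome assertions. Exactly known expectations factor, and all other information passes only through the marginals. A logic that needs more must give up one of the laws, weaken the adversary, or change what assertions mean, as partial correctness does.

Our classification concerns finite outcome sets. Its negative consequences apply to any conjunction on larger spaces that restricts to the finite case, but we have not classified such extensions.

# Appendix

## A Existence

**Proof of Lemma 4.1.** Let $\mu\in S\circledast T$. The step that discards $x$ takes $S$ to $\mathbf 1$, so $\mu_Y\in\mathbf 1\circledast T=T$. Symmetrically, $\mu_X\in S$.

Take $g\in\mathrm{Ex}(S)$ and $h\in\mathrm{Ex}(T)$. Choose $M>0$ so that $g_0=(g-S[g])/M$ and $h_0=(h-T[h])/M$ take values in $[-1,1]$. The step that outputs a random sign with mean $g_0(x)$ takes $S$ to $\mathsf{Fair}$, and similarly for $h_0$. Running both steps on $\mu$ gives an element of $\mathsf{Fair}\circledast\mathsf{Fair}$ in which the product of the signs has mean $\mu[g_0\otimes h_0]$. This mean is zero by Coins. Expanding it and using the marginals gives $\mu[g\otimes h]=S[g]\,T[h]$. ∎

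**Proof of Lemma 4.2.** Let $s,s'\in S$, $t\in T$, and $y_0\in Y$. Starting from $\mathbf 1\circledast\mathbf 1=\mathbf 1$, sample $t$ on the right. Then run the step with options $\{s,s'\}$ on the left. By Frame, every result lies in $S\circledast T$.

Always choosing $s$ produces $s\otimes t$. Choosing $s'$ exactly when $y=y_0$ produces
$$s\otimes t+t(y_0)\,(s'-s)\otimes\delta_{y_0}.$$
With full supports we may take $t$ strictly positive. Together with the symmetric argument, this gives
$$\mathrm{Dir}(S\circledast T)\supseteq\mathrm{Dir}(S)\otimes\mathbb R^Y+\mathbb R^X\otimes\mathrm{Dir}(T).$$
The annihilator of the right side is $\mathrm{Ex}(S)\otimes\mathrm{Ex}(T)$, which therefore contains $\mathrm{Ex}(S\circledast T)$. Lemma 4.1 gives the reverse inclusion. ∎

**Proof of Lemma 4.3.** The set $S\boxtimes T$ is closed and convex, and it contains every product $s\otimes t$. Unit, Comm, and Coins are immediate.

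*Frame.* Suppose that $\vDash\langle S\rangle\,c\,\langle S'\rangle$, and let $\mu'$ result from running $c$ on $\mu\in S\boxtimes T$ with choices $k_{x,y}$. The $Y$-marginal is unchanged. The $X'$-marginal results from running $c$ on $\mu_X$ with the averaged choices $\sum_y\mu(y\mid x)\,k_{x,y}$, so it lies in $S'$.

Let $g'\in\mathrm{Ex}(S')$. For $x$ in the support of $S$, the value $k[g']$ is the same for every $k\in c(x)$. Otherwise, changing the choice at $x$ alone would give two elements of $S'$ that disagree on $g'$. Call this value $g(x)$, and put $g=0$ outside the support. Then $s[g]=S'[g']$ for all $s\in S$, so $g$ is exact. For $h\in\mathrm{Ex}(T)$ we obtain
$$\mu'[g'\otimes h]=\mu[g\otimes h]=S'[g']\,T[h].$$

*Assoc.* Deleting outcomes outside the supports does not affect $\boxtimes$, so assume that $S$, $T$, and $R$ have full support. We have verified the other four laws, so Lemma 4.2 applies to $\boxtimes$. Hence $(S\boxtimes T)\boxtimes R$ consists of the distributions whose three marginals lie in $S$, $T$, and $R$, and which satisfy
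$$\mu[g\otimes h\otimes l]=S[g]\,T[h]\,R[l]$$
for all exact $g$, $h$, and $l$. The case $l=1$ accounts for the requirement that the marginal on $X\times Y$ lies in $S\boxtimes T$. The other bracketing has the same description. ∎

## B Uniqueness

### B.1 Cells

**Proof of Lemma 4.4.** First let $k=1$. For signs $j$ and $\alpha$, define
$$\nu_{j,\alpha}(y)=2\,\nu\big((\alpha,j\alpha),y\big).$$
Here $j$ is the parity $a_0a_1$, and $\alpha$ is $a_0$. The law of $y$ given $a_0=\alpha$ is $\nu_{+,\alpha}+\nu_{-,\alpha}$, and its law given $a_1=\alpha$ is $\nu_{+,\alpha}+\nu_{-,-\alpha}$. Therefore
$$\nu_{+,\alpha}+\nu_{-,\beta}\in T\qquad\text{for all signs }\alpha,\beta.\tag{1}$$
These four vectors have mass one. It follows that the mass $p(j)$ of $\nu_{j,\alpha}$ does not depend on $\alpha$, and that $p$ is a distribution. Starting from $\mathbf 1\circledast\mathbf 1$, we apply Frame three times.

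1. On the right, sample $j$ from $p$. This step takes $\mathbf 1$ to $\{p\}$.
2. On the left, let the adversary pick a parity $j'$, then draw a fair sign $a_0$ and put $a_1=j'a_0$. This step takes $\mathbf 1$ to $H$. In our run, the adversary picks $j'=j$.
3. On the right, let the adversary pick $\alpha$, then replace $j$ by a sample from $\nu_{j,\alpha}/p(j)$. Use any distribution if $p(j)=0$. Every result of this step on $p$ is a convex combination of the vectors in (1), so it takes $\{p\}$ to $T$. In our run, the adversary picks $\alpha=a_0$.

The final distribution lies in $H\circledast T$. It gives $((\alpha,j\alpha),y)$ probability $\frac12\nu_{j,\alpha}(y)$, so it is $\nu$.

Now let $k>1$. An event that fixes one sign of the first pair is a disjoint union of $2^{k-1}$ cells, so it has probability $\frac12$. Given this event, the remaining coordinates satisfy the hypothesis for $k-1$. By induction, their law lies in $H^{k-1}\circledast T$. Apply the case $k=1$ with this assertion in place of $T$, and then apply Assoc. ∎

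### B.2 Amplification

**Proof of Lemma 4.5.** Mixing $\mu$ with $u\otimes t_0$ for some $t_0\in\operatorname{ri}T$ preserves the hypotheses. Since $\{u\}\circledast T$ is closed, we may assume that $\mu_Y\in\operatorname{ri}T$.

Let $n\ge1$ and $k=2nN$. Write the pairs of $\omega\in B^k$ as $a^{l,r}$ and $b^{l,r}$, for $1\le l\le N$ and $1\le r\le n$. Define $w\colon B^k\to W$ by
$$w_l(\omega)=\prod_{r=1}^n\chi(a^{l,r},b^{l,r}).$$

We first show that $w$ is uniform under every element of $H^k$. By Lemma 4.1 and induction, any nonempty product of signs that uses at most one sign from each pair has mean zero under $H^k$. Every nonempty product of distinct coordinates $w_l$ expands into a linear combination of such products. All nontrivial Fourier coefficients of the law of $w$ therefore vanish. So the deterministic step $\omega\mapsto w(\omega)$ takes $H^k$ to $\{u\}$.

Next, define $\nu$ by drawing $\omega$ uniformly and then drawing $y$ from $\mu(\cdot\mid w(\omega))$. Given a cell, the unfixed signs remain independent and fair. In each copy of $\chi$, one term is fixed and the other three have mean zero, so that copy has conditional mean $\pm\frac12$. The coordinates $w_l$ are thus conditionally independent, with means $\pm2^{-n}$. The law of $y$ given the cell is
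$$\sum_{v\in W}\Pr[w=v\mid\text{cell}]\ \mu(\cdot\mid v).$$
This vector lies in $\operatorname{aff}T$. As $n\to\infty$, it tends to $\mu_Y$ uniformly over all cells. Since $\mu_Y\in\operatorname{ri}T$, it lies in $T$ for every cell once $n$ is large.

Lemma 4.4 now gives $\nu\in H^k\circledast T$. Running $\omega\mapsto w(\omega)$ on the left turns $\nu$ into $\mu$, so $\mu\in\{u\}\circledast T$ by Frame. ∎

### B.3 Replacement

**Proof of Lemma 4.6.** For $n=2^N$, put
$$\eta=\frac1{(n-1)\min_yt(y)},\qquad\lambda=(1-\eta)\frac{n-1}{n},\qquad\mu=\lambda\nu'+(1-\lambda)\,s\otimes t.$$
We take $N$ large enough that $\eta\le1$. Since $\lambda\to1$ as $N\to\infty$, and $S\circledast T$ is closed, it suffices to show that $\mu\in S\circledast T$.

*An assertion on tuples.* Let $T_n$ consist of the distributions on $Y^n$ whose $n$ marginals are equal and lie in $T$. It contains $t^{\otimes n}$, so it has full support. We claim that $\mathrm{Ex}(T_n)$ is spanned by
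$$h(y_1)\ \text{ for } h\in\mathrm{Ex}(T),\qquad\text{and}\qquad f(y_l)-f(y_1)\ \text{ for } f\colon Y\to\mathbb R,\ l\le n.\tag{2}$$
These observables are exact. Conversely, consider a vector close to $t^{\otimes n}$ that gives them the correct values. It is positive and has mass one. Its marginals are equal, lie in $\operatorname{aff}T$, and are close to $t\in\operatorname{ri}T$. It therefore lies in $T_n$, which proves the claim.

*Hiding a sample.* Define a step from $Y$ to $Y^n$ as follows. On input $y$, the adversary picks $z\in Y$. The step then draws a uniform index $i\in\{1,\dots,n\}$ and, independently, a value $y^*$ from
$$q_{y,z}=(1-\eta)\,\delta_y+\eta\,t+\frac{t-\delta_z}{n-1}.$$
This is a distribution by the choice of $\eta$. The output has $z$ in position $i$ and $y^*$ in every other position. Each of its coordinates has law
$$\frac1n\,\delta_z+\frac{n-1}{n}\,q_{y,z}=\lambda\,\delta_y+(1-\lambda)\,t,$$
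whatever $z$ is. By convexity, the step takes $T$ to $T_n$.

Run this step on the right of $\nu$, with the adversary drawing $z$ from $\mu(\cdot\mid x)$. Let $\rho$ be the joint law of $(i,x,y_1,\dots,y_n)$. By Frame, the marginal of $\rho$ on $X\times Y^n$ lies in $S\circledast T_n$.

*Revealing the address.* Condition on $i$. Since $\nu_X=\mu_X=s$, the pair $(x,y_i)$ has law $\mu$. For $l\ne i$, the pair $(x,y_l)$ has law
$$(1-\eta)\,\nu+\eta\,s\otimes t+\frac{s\otimes t-\mu}{n-1}\ =\ \mu+(1-\eta)(\nu-\nu').$$
The equality follows from $\frac n{n-1}\mu=(1-\eta)\nu'+\big(\eta+\frac1{n-1}\big)\,s\otimes t$.

Let $g\in\mathrm{Ex}(S)$. By the hypothesis on $\nu$ and $\nu'$, the conditional mean of $g(x)f(y_l)$ is $\mu[g\otimes f]$ for every $f$ and every $l$. Hence $g(x)\,(f(y_l)-f(y_1))$ has conditional mean zero. For $h\in\mathrm{Ex}(T)$, Lemma 4.1 gives $\nu'[g\otimes h]=\nu[g\otimes h]=S[g]\,T[h]$, so $g(x)h(y_1)$ has conditional mean $S[g]\,T[h]$.

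By (2) and Lemma 4.2, these are exactly the equations that define $\operatorname{aff}(S\circledast T_n)$. Thus $\rho(\cdot\mid i)$ lies in this affine hull for every $i$. Identifying the indices with $\{\pm1\}^N$, Lemma 4.5 together with Comm and Assoc gives
$$\rho\ \in\ \{u\}\circledast(S\circledast T_n)\ =\ S\circledast(\{u\}\circledast T_n).$$

*Reading the sample.* Every observable is exact for $\{u\}$. So by Lemma 4.1, under any element of $\{u\}\circledast T_n$,
$$\mathbb E\big[\mathbb 1_{i=l}\,\big(f(y_l)-f(y_1)\big)\big]=0\qquad\text{for all } f\text{ and } l.$$
Summing over $l$ shows that $y_i$ has the same law as $y_1$, and that law lies in $T$. The deterministic step $(i,y_1,\dots,y_n)\mapsto y_i$ therefore takes $\{u\}\circledast T_n$ to $T$. Running it on the right of $\rho$ produces $\mu$, so $\mu\in S\circledast T$ by Frame. ∎

### B.4 The Uniqueness Theorem

**Proof of Theorem 4.7.** By Lemmas 4.1 and 4.3, it remains to show that $S\boxtimes T\subseteq S\circledast T$. The inclusion of a support into its outcome set is a deterministic step, so by Frame we may assume that $S$ and $T$ have full support.

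Let $\mu\in S\boxtimes T$. Since $S\circledast T$ is closed, we may mix $\mu$ with a product of relative interior points. So assume that $\mu$ is strictly positive, with marginals $s\in\operatorname{ri}S$ and $t\in\operatorname{ri}T$.

The vector $d=\mu-s\otimes t$ annihilates $\mathrm{Ex}(S)\otimes\mathrm{Ex}(T)$. It can therefore be written as
$$d=d_1+d_2,\qquad d_1\in\mathrm{Dir}(S)\otimes\mathbb R^Y,\quad d_2\in\mathbb R^X\otimes\mathrm{Dir}(T).$$
We may assume that $d_1$ and $d_2$ have zero marginals. To see this, let $\Pi_s(v)=v-v[1]\,s$ and apply $\Pi_s\otimes\Pi_t$ to the decomposition. This map fixes $d$, preserves both subspaces, and produces vectors with zero marginals.

For $m\ge1$, walk from $s\otimes t$ to $\mu$ by adding $d_1/m$ and $d_2/m$ alternately, $m$ times each. Every point of the walk has marginals $s$ and $t$, and lies within $O(1/m)$ of the segment from $s\otimes t$ to $\mu$. That segment is strictly positive, so for large $m$ every point of the walk is a distribution.

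The first point lies in $S\circledast T$ by Lemma 4.2. Adding $d_1/m$ preserves membership by Lemma 4.6. Adding $d_2/m$ preserves it by the same lemma and Comm. Hence $\mu\in S\circledast T$. ∎

## C Soundness for Pointer Programs

Both proofs use the following locality property. Let $\sigma_1$ and $\sigma_2$ be disjoint, and suppose that no move of $(C_1,\sigma_1)$ faults. Then each move of the first thread in $(C_1\parallel C_2,\sigma_1\uplus\sigma_2)$ is a move of $(C_1,\sigma_1)$, carried out with $C_2$ and $\sigma_2$ unchanged. Indeed, an action or guard that does not fault on $\sigma_1$ accesses only $\sigma_1$, and an address that is fresh for $\sigma_1\uplus\sigma_2$ is fresh for $\sigma_1$. The same holds for the second thread.

The runs of $C\parallel\mathsf{skip}$ are those of $C$, so Frame is a special case of Par.

### C.1 Total Correctness

**Proof of Theorem 5.1.** Write $\varphi_i=\bigoplus_{x\sim S_i}P^i_x$ and $\psi_i=\bigoplus_{y\sim T_i}Q^i_y$. Fix an initial distribution satisfying $\varphi_1\circledast\varphi_2$, and fix an adversary. The initial state splits uniquely as $\sigma_1\uplus\sigma_2$, and the law of $\sigma_i$ satisfies $\varphi_i$.

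Call a configuration of thread $i$ *admissible* if it is reachable from some $(C_i,\sigma)$ with $\sigma\in P^i_x$ and $x$ in the support of $S_i$. Some distribution satisfying $\varphi_i$ and some adversary reach such a configuration with positive probability. By the premises, none of its moves faults. Locality then shows that the parallel run is a sequence of pairs $(\kappa_1,\kappa_2)$ of admissible configurations, in which each move changes one component.

*Termination and marginals.* The moves of thread 1 are those of a run of $C_1$ under the following adversary. It samples $\sigma_2$ given $\sigma_1$, and privately simulates thread 2 and the fixed adversary. If that simulation never returns to thread 1, it continues with default moves.

By the first premise, this run is almost surely finite. The same argument applies to thread 2. Every move belongs to an unfinished thread, so the parallel run almost surely terminates. By the premises again, its final state lies in $Q^1_{y_1}*Q^2_{y_2}$ for random indices $y_1$ and $y_2$, and the law of $y_i$ lies in $T_i$.

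*Exact observables.* Fix $h_i\in\mathrm{Ex}(T_i)$. From an admissible configuration $\kappa$ of thread $i$, every adversary terminates almost surely and gives $h_i(y_i)$ the same expectation. To see this, choose an initial distribution and a deterministic adversary that reach $\kappa$ along some history with positive probability. We may replace the continuation after that history by any other. The overall run must still terminate almost surely, with expectation $T_i[h_i]$.

Call the common expectation $v_i(\kappa)$. Since it is the same for all adversaries, it equals the mean of $v_i$ over the successors of $\kappa$ under any move. So $v_1(\kappa_1)\,v_2(\kappa_2)$ is a bounded martingale along the parallel run. Bounded convergence gives
$$\mathbb E\big[h_1(y_1)\,h_2(y_2)\big]=\mathbb E\big[v_1(C_1,\sigma_1)\,v_2(C_2,\sigma_2)\big].\tag{3}$$

Let $x$ be in the support of $S_i$. Moving initial mass between states of $P^i_x$ preserves $\varphi_i$, so $v_i(C_i,\cdot)$ is constant on $P^i_x$. Call this constant $g_i(x)$, and put $g_i=0$ outside the support. Since the sets $P^i_x$ are nonempty, every $s\in S_i$ is realized by a distribution of states. Hence $s[g_i]=T_i[h_i]$, and $g_i$ is exact for $S_i$.

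The initial indices have a law in $S_1\boxtimes S_2$, so the right side of (3) equals $T_1[h_1]\,T_2[h_2]$. The law of $(y_1,y_2)$ therefore lies in $T_1\boxtimes T_2$. ∎

### C.2 Partial Correctness

**Proof of Theorem 5.2.** Since a bound is closed, convex, and downward closed, separation by hyperplanes gives
$$E=\{e\ge0 : e[g]\le\|g\|_E\text{ for all } g\ge0\}.$$
So $\mu\ge0$ lies in $E\boxdot F$ exactly when, for every $h\ge0$, the vector $x\mapsto\sum_y\mu(x,y)h(y)$ lies in $\|h\|_F\cdot E$. It follows that either bracketing of three bounds is defined by the inequalities
$$\mu[g\otimes h\otimes l]\le\|g\|_E\,\|h\|_F\,\|l\|_G\qquad(g,h,l\ge0).$$
Commutativity is immediate, and the unit is the set of all subdistributions on a point. Indicator functions give the upper product rule.

For Par, keep the notation of Appendix C.1, with bounds $E_i$ and $F_i$ in place of $S_i$ and $T_i$. As before, the parallel run consists of pairs of admissible configurations and does not fault. Any final state lies in some $Q^1_{y_1}*Q^2_{y_2}$.

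Fix $h_i\ge0$. Let $v_i(\kappa)$ be the supremum, over all adversaries, of the expectation of $h_i(y_i)$ from $\kappa$, counting divergence as zero. Under any move, the mean of $v_i$ over the successors is at most $v_i(\kappa)$. So $v_1(\kappa_1)\,v_2(\kappa_2)$ is a nonnegative supermartingale.

On the support of $E_i$, put $g_i(x)=\sup_{\sigma\in P^i_x}v_i(C_i,\sigma)$, and put $g_i=0$ elsewhere. We may choose a nearly optimal state and adversary for each $x$ separately, so the premises give $\|g_i\|_{E_i}\le\|h_i\|_{F_i}$. Let $\mu$ and $\mu'$ be the initial and final subdistributions of indices. By Fatou's lemma and the precondition,
$$\mu'[h_1\otimes h_2]\ \le\ \mu[g_1\otimes g_2]\ \le\ \|g_1\|_{E_1}\|g_2\|_{E_2}\ \le\ \|h_1\|_{F_1}\|h_2\|_{F_2}.$$
Hence $\mu'\in F_1\boxdot F_2$. ∎
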